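\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A short proof of well-posedness for the 3-D KP-II equation]{A short proof of global well-posedness and scattering for small data for the 3-D KP-II equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koch and Li that small data in the critical spaces $l^ql^pL^2$, $1\le q<\infty$, $1<p<2$, generate global scattering solutions of the three-dimensional Kadomtsev-Petviashvili II equation. It rests on the non-endpoint Strichartz estimates for the Schr\"odinger equation in the plane, a change of variables in one dimension, and a single trilinear estimate. Uniqueness is obtained in a larger class and without assuming that the solution is small.
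\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the Kadomtsev-Petviashvili II (KP-II) equation
\begin{equation}\label{kp}
\left\{
\begin{aligned}
&\partial_x\big(\partial_tw+\partial_x^3w+\partial_x(w^2)\big)+\Delta_yw=0,
\qquad (t,x,y)\in\R\times\R\times\R^2,\\
&w(0)=u_0 .
\end{aligned}
\right.
\end{equation}
We write $\zeta=(\xi,\eta)$ for the frequency dual to $(x,y)$ and call $\sigma=\eta/\xi\in\R^2$ its \emph{slope}. The linear flow $S(t)$ is the Fourier multiplier $e^{it\omega}$, where $\omega(\zeta)=\xi^3-|\eta|^2/\xi$. We put
\[
\tilde u(t)=S(-t)u(t),\qquad
\cL u=(\partial_t+\partial_x^3+\partial_x^{-1}\Delta_y)u=S(t)\partial_t\tilde u .
\]
Two symmetries of \eqref{kp} motivate the choice of function spaces:
\begin{enumerate}
\item the scaling $\lambda^2w(\lambda^3t,\lambda x,\lambda^2y)$, which multiplies $\xi$ and $\sigma$ by $\lambda$;
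\item the Galilean transform $w(t,x+c\cdot y-|c|^2t,y-2ct)$, which translates $\sigma$ by $c$.
\end{enumerate}

The letters $\lambda,\mu,\nu,R$ will denote elements of $2^{\Z}$. Let $\D_R$ be the family of dyadic squares $k+[0,R)^2$, $k\in R\Z^2$. We denote by $f_\lambda$, $f_Q$ and $f_{\lambda,Q}$ the sharp Fourier projections to $\{\lambda\le|\xi|<2\lambda\}$, to $\{\sigma\in Q\}$, and to the intersection of these sets. For $Q\in\D_\lambda$ the intersection is called a \emph{sector}. Given a norm $E$, set
\[
\|f_\lambda\|_{l^pE}=\Big(\sum_{Q\in\D_\lambda}\|f_{\lambda,Q}\|_E^p\Big)^{1/p},
\qquad
\|f\|_{l^ql^pE}=\big\|\lambda^{1/2}\|f_\lambda\|_{l^pE}\big\|_{l^q_\lambda}.
\]
The data space $l^ql^pL^2$ consists of all $f=\sum_\lambda f_\lambda$ of finite norm.

Let $V=V^2_{KP}$ be the space of right continuous $u:\R\to L^2(\R^3)$ for which
\[
\|u\|_V^2=\sup_{n\ge0,\ t_0<\dots<t_n}\Big(\|\tilde u(t_n)\|_{L^2}^2+\sum_{j=1}^n\|\tilde u(t_j)-\tilde u(t_{j-1})\|_{L^2}^2\Big)
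\]
is finite. Let $W$ be the space of all $u=\sum_\lambda u_\lambda$ with $u_\lambda\in C(\R,L^2)$ and $\|u\|_W:=\|u\|_{l^ql^pV}<\infty$. For $\frac12<b\le1$ we define $X_b\subset W$ by the norm
\[
\|u\|_{X_b}=\|u\|_W+\big\|\lambda^{2-3b}\|u_\lambda\|_{\dot X^{0,b}}\big\|_{l^q_\lambda},
\qquad
\|u\|_{\dot X^{0,b}}=\big\||D_t|^b\tilde u\big\|_{L^2(\R^4)} .
\]
These are Banach spaces, and $\|u\|_{\dot X^{0,1}}=\|\cL u\|_{L^2}$. For $p,q<\infty$, dominated convergence in the sum over sectors gives $W\subset C(\R,l^ql^pL^2)$. A \emph{solution} of \eqref{kp} is a function $w\in W$ that satisfies Duhamel's formula
\begin{equation}\label{duhamel}
w=S(t)u_0+B(w,w),\qquad B(u,v)=-\int_0^tS(t-t')\partial_x(uv)(t')\,dt' .
\end{equation}
We will see that $(uv)_\nu\in L^2(\R^4)$ for $u,v\in W$, so the integral is defined at each dyadic frequency $\nu$.

\begin{theorem}\label{main}
Let $1\le q<\infty$ and $1<p<2$. There is $\varepsilon>0$ such that, whenever $\|u_0\|_{l^ql^pL^2}\le\varepsilon$, problem \eqref{kp} has exactly one global solution $w\in W$. For every $\frac12<b\le1$ the function $u=w-S(t)u_0$ belongs to $X_b\subset C(\R,l^ql^pL^2)$ and satisfies
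\begin{equation}\label{quadratic}
\|u\|_{X_b}\lesssim\|u_0\|_{l^ql^pL^2}^2 ,
\end{equation}
and the map $u_0\mapsto u\in X_b$ is analytic on the ball of radius $\varepsilon$.
\end{theorem}

\begin{corollary}[Scattering]
For these solutions there are $u_\pm\in l^ql^pL^2$ such that $w(t)-S(t)u_\pm\to0$ in $l^ql^pL^2$ as $t\to\pm\infty$. If $\varepsilon$ is small enough, the maps $u_0\mapsto u_\pm$ are analytic diffeomorphisms onto their images.
\end{corollary}

\begin{proof}
A function of finite $2$-variation has limits at $\pm\infty$. By dominated convergence, $w\mapsto\lim_{t\to\pm\infty}\tilde w(t)$ is therefore a bounded linear map from $W$ to $l^ql^pL^2$. Thus $u_0\mapsto u_\pm$ is analytic. By \eqref{quadratic} its derivative at $0$ is the identity, and the inverse function theorem applies.
\end{proof}

\begin{remark}
Theorem \ref{main} contains the main theorem of Koch and Li \cite[Theorem 1.1]{KL}. Their space $X$ is $X_b$ with $\frac56<b<1$; see \cite[Section 3.2]{KL}. The conventions differ in three harmless ways.

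(a) Their squares are centered at the points of $\lambda\Z^2$. A sector of either kind is covered by four of the other kind, so the norms are equivalent.

(b) They work on $t\ge0$ and extend $u$ by zero. Since $u(0)=0$, this does not increase the $X_1$ norm, which controls all the others by \eqref{embed} below. Uniqueness on $t\ge0$ follows from uniqueness on $\R$ by attaching the solution for $t\le0$.

(c) They define $l^ql^pL^2$ as a closure of test functions, which gives the same space. Indeed, the functions with $\hat f\in C_0^\infty(\{\xi\ne0\})$ are dense, and they are limits of functions $\partial_x^2g$ with $g\in C_0^\infty$. Moreover $\sum f_\lambda$ converges in $\mathcal S'$. To see this, let $\phi\in\mathcal S$ and $\lambda\le1$. Then $\|\phi_\lambda\|_{l^2L^2}\lesssim\lambda^{1/2}$ and $\|\phi_\lambda\|_{l^\infty L^2}\lesssim\lambda^{5/2}$, so $\lambda^{-1/2}\|\phi_\lambda\|_{l^{p'}L^2}\lesssim\lambda^{2-4/p'}$, which is summable.
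\end{remark}

In two dimensions, Bourgain \cite{B} proved global well-posedness in $L^2$. Hadac, Herr and Koch \cite{HHK} reached the critical space $\dot H^{-1/2,0}$, with scattering for small data, and Chen \cite{C} recently used inverse scattering to prove scattering for large localized data. In three dimensions the subcritical local theory is due to Tzvetkov \cite{Tz}, to Isaza, L\'opez and Mej\'ia \cite{ILM}, and to Hadac \cite{H}. The critical result is that of Koch and Li \cite{KL}, surveyed in \cite{K}. They also show that the flow map is not twice differentiable if $p>2$. We know of no other proof of their theorem.

The argument in \cite{KL} uses the three-dimensional dispersive estimate, the endpoint Strichartz estimate, weighted bilinear estimates, and duality and interpolation for the spaces $U^p$ and $V^p$. It then bounds a family of bilinear Fourier multipliers by expanding their symbols in Fourier series, proves four trilinear estimates, and adds further estimates in a $U^1$ space for the free wave. We replace this by three observations.
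\begin{enumerate}
\item With $L^2_x$ as the innermost norm, the Schr\"odinger estimates in $y$ give all the necessary bilinear bounds, except for a small power gain in low-high products. That gain has to be proved for one sector only, because for $p<2$ the small sectors are jointly small in $l^2$.
\item The same bounds put $w^2$ in $L^2$ at each frequency, so we can iterate in $X_1$. On the whole time axis this space contains the free waves, which then need no separate treatment.
\item A Whitney decomposition in the slopes of the output and of one input involves only linear projections. At scale $R$ the modulation gains $R^{-1}$, while passing from $l^{p'}$ to $l^2$ costs $R^{2/p-1}$. For $p>1$ the sum is geometric.
\end{enumerate}

Several ingredients are borrowed. The function spaces, the transversality computation in Lemma \ref{transversal}, and the ideas of using a slope dependent modulation threshold and a stronger modulation norm on the low frequency factor come from \cite{KL}. The choice $b=1$ appears there in a heuristic discussion. The general scheme follows \cite{HHK}, and the resonance identity goes back to \cite{B}. Lemma \ref{steps} is the decomposition of \cite{KT} and \cite[Proposition 2.5]{HHK}, and our use of it is a crude form of the logarithmic interpolation in \cite{HHK}. Freezing $\xi$ and applying Schr\"odinger estimates in $y$ is the method of Gr\"unrock, Panthee and Silva \cite{GPS}; see also \cite{HSS}. Whitney decompositions of pairs of frequencies are familiar from Tao, Vargas and Vega \cite{TVV}. What we need from these sources is proved below. The only dispersive estimate we quote is \eqref{schroedinger}.

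Section \ref{sec2} contains the linear and bilinear estimates. In Section \ref{sec3} we prove the trilinear estimate and Theorem \ref{main}.

From now on $1<p<2$ and $1\le q<\infty$ are fixed, $p'$ is the dual exponent of $p$, and
\[
\delta=(2-p)/16 .
\]
Constants implicit in $\lesssim$ and $\sim$ depend only on the exponents involved.

\section{Strichartz estimates and bilinear estimates}\label{sec2}

\subsection{Strichartz estimate}
Let $2<a,r<\infty$ and $\frac1a+\frac1r=\frac12$. The classical Strichartz estimate in the plane \cite[Theorem 2.3]{T} states that
\begin{equation}\label{schroedinger}
\|e^{it\Delta_y}g\|_{L^a_tL^r_y(\R\times\R^2)}\lesssim\|g\|_{L^2(\R^2)} .
\end{equation}

\begin{lemma}\label{strichartz}
For such $a,r$ and for $2\le s\le\infty$,
\[
\|S(t)f_\lambda\|_{L^a_tL^r_yL^s_x}\lesssim\lambda^{\frac1a+\frac12-\frac1s}\|f_\lambda\|_{L^2}.
\]
\end{lemma}

\begin{proof}
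By Bernstein's inequality in $x$ we may take $s=2$. Let $g(\xi,y)$ be the Fourier transform of $f_\lambda$ in $x$. That of $S(t)f_\lambda$ is $e^{it\xi^3}e^{i(t/\xi)\Delta_y}g(\xi,\cdot)$, and by \eqref{schroedinger} its $L^a_tL^r_y$ norm is $\lesssim|\xi|^{1/a}\|g(\xi,\cdot)\|_{L^2}$. Take the $L^2_\xi$ norm, move it inside by Minkowski's inequality, and apply Plancherel's theorem.
\end{proof}

\subsection{A bilinear estimate for one sector}

\begin{lemma}\label{transversal}
Let $\lambda\ge8\mu$, $Q\in\D_\mu$, $f=f_{\mu,Q}$ and $g=g_\lambda$. Then
\[
\|S(t)f\cdot S(t)g\|_{L^2(\R^4)}\lesssim\mu^2\lambda^{-1}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Write the frequency of $f$ as $\zeta_1=\xi_1(1,\sigma)$, so that $d\zeta_1=\xi_1^2\,d\xi_1d\sigma$, and put $\zeta_2=\zeta-\zeta_1$. Up to a constant, the spatial Fourier transform of the product at $\zeta$ is
\[
\int_Q\int_{-2\mu}^{2\mu}e^{it\psi}A\,d\xi_1\,d\sigma,
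\qquad
\psi=\omega(\zeta_1)+\omega(\zeta_2),\quad A=\xi_1^2\hat f(\zeta_1)\hat g(\zeta_2).
\]
It vanishes unless $|\xi|\ge\lambda-2\mu$. In that case $|\xi_1|\le\lambda/4$ and $|\xi_2|\ge\lambda/2$ on the whole domain of integration. Since $\omega(\zeta_1)=\xi_1^3-\xi_1|\sigma|^2$ and $\nabla\omega(\zeta_2)=(3\xi_2^2+|\sigma_2|^2,-2\sigma_2)$, where $\sigma_2$ is the slope of $\zeta_2$, we have
\[
\partial_{\xi_1}\psi=3\xi_1^2-3\xi_2^2-|\sigma-\sigma_2|^2\le-\lambda^2/2 .
\]
We may therefore use $\psi$ as the variable in the inner integral. By Plancherel's theorem in $t$, the squared $L^2_t$ norm of that integral is $\lesssim\lambda^{-2}\int|A|^2d\xi_1$. The Cauchy--Schwarz inequality in $\sigma$ now gives
\[
\|S(t)f\cdot S(t)g\|_{L^2}^2\lesssim\frac{|Q|}{\lambda^2}\iiint|A|^2\,d\zeta\,d\xi_1\,d\sigma
\lesssim\frac{\mu^4}{\lambda^2}\|f\|_{L^2}^2\|g\|_{L^2}^2 .\qedhere
\]
\end{proof}

\subsection{Functions of bounded $2$-variation}
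Bounded spatial Fourier multipliers and complex conjugation act boundedly on $V$, and $\|S(t)f\|_V=\|f\|_{L^2}$. Since different sectors are orthogonal,
\begin{equation}\label{orth}
\|u_\lambda\|_V\le\|u_\lambda\|_{l^2V}\le\|u_\lambda\|_{l^pV}.
\end{equation}

\begin{lemma}\label{steps}
If $\|u\|_V\le1$, then $u=\sum_{n\ge0}u^{(n)}$ in $L^\infty_tL^2$, where $u^{(n)}$ has the following form. The time axis splits into $O(4^n)$ intervals, and on each of them $u^{(n)}=S(t)f$ for some $f$ with $\|f\|_{L^2}\lesssim2^{-n}$. Any restriction on the spatial frequencies of $u$ is inherited by $u^{(n)}$.
\end{lemma}

\begin{proof}
Fix $n$, let $t_0=-\infty$, and set
\[
t_{j+1}=\inf\{t>t_j:\|\tilde u(t)-\tilde u(t_j)\|_{L^2}>2^{-n}\}.
\]
By right continuity and the existence of $\tilde u(-\infty)$ we have $t_{j+1}>t_j$, and each finite $t_{j+1}$ yields an increment of size at least $2^{-n}$. Hence at most $4^n$ of these times are finite. Put $g_n=S(t)\tilde u(t_j)$ for $t_j\le t<t_{j+1}$. Then $\|u-g_n\|_{L^\infty L^2}\le2^{-n}$, and we take $u^{(0)}=g_0$ and $u^{(n)}=g_n-g_{n-1}$.
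\end{proof}

Suppose that $u=u_\lambda$ and $\|u\|_V\le1$. Lemma \ref{strichartz}, applied on each interval, gives
\begin{equation}\label{stepstr}
\|u^{(n)}\|_{L^a_tL^r_yL^s_x}\lesssim2^{-n(1-\frac2a)}\lambda^{\frac1a+\frac12-\frac1s}.
\end{equation}
As $a>2$, we can sum over $n$ and obtain
\begin{equation}\label{Vstr}
\|u_\lambda\|_{L^a_tL^r_yL^s_x}\lesssim\lambda^{\frac1a+\frac12-\frac1s}\|u_\lambda\|_V .
\end{equation}

Next we separate low and high modulations. Fix $\varphi\in\mathcal S(\R)$ with $\int\varphi=1$ and $\operatorname{supp}\hat\varphi\subset[-\frac14,\frac14]$. For $M>0$ define
\[
u^{<M}(t)=S(t)\int\varphi(h)\,\tilde u(t-h/M)\,dh,\qquad u^{>M}=u-u^{<M}.
\]
The space-time Fourier transform of $u^{<M}$ is supported in $|\tau-\omega(\zeta)|\le M/4$. The map $u\mapsto u^{<M}$ commutes with spatial projections. It is bounded on $V$ by Minkowski's inequality, and hence on $l^pV$.

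\begin{lemma}\label{modulation}
We have
$\|u^{>M}\|_{L^2(\R^4)}\lesssim\min\big(M^{-1/2}\|u\|_V,\ M^{-1}\|\cL u\|_{L^2}\big)$.
\end{lemma}

\begin{proof}
For $h>0$,
\[
\|\tilde u(\cdot+h)-\tilde u\|_{L^2(\R^4)}^2
=\int_0^h\sum_{j\in\Z}\|\tilde u(t+jh+h)-\tilde u(t+jh)\|_{L^2}^2\,dt\le h\|u\|_V^2 .
\]
The left side is also at most $h^2\|\partial_t\tilde u\|_{L^2}^2$. Insert these bounds into the identity $S(-t)u^{>M}(t)=\int\varphi(h)\big(\tilde u(t)-\tilde u(t-h/M)\big)\,dh$.
\end{proof}

For $\frac12<b<1$ we have $\|u_\lambda\|_{\dot X^{0,b}}\lesssim\sum_{M\in2^\Z}M^b\|u_\lambda^{>M}\|_{L^2}$. Use the first bound of the lemma for $M\le\lambda^3$ and the second for $M>\lambda^3$. This gives $\lambda^{2-3b}\|u_\lambda\|_{\dot X^{0,b}}\lesssim\lambda^{1/2}\|u_\lambda\|_V+\lambda^{-1}\|\cL u_\lambda\|_{L^2}$, and so
\begin{equation}\label{embed}
\|u\|_{X_b}\lesssim\|u\|_{X_1}.
\end{equation}

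\subsection{Bilinear estimates in $V$}

\begin{proposition}
For all $\lambda_1,\lambda_2,\lambda_3\in2^\Z$,
\begin{equation}\label{bil1}
\|(u_{\lambda_1}v_{\lambda_2})_{\lambda_3}\|_{L^2}
\lesssim\min(\lambda_1,\lambda_2,\lambda_3)^{1/2}(\lambda_1\lambda_2)^{1/4}\|u_{\lambda_1}\|_V\|v_{\lambda_2}\|_V .
\end{equation}
For $\mu\le\lambda$,
\begin{equation}\label{bil2}
\|u_\mu v_\lambda\|_{L^2}\lesssim\mu\,(\mu/\lambda)^\delta\,\|u_\mu\|_{l^pV}\|v_\lambda\|_V .
\end{equation}
\end{proposition}

\begin{proof}
Let $2<r<\infty$. Estimating $u_\mu$ in $L^a_tL^r_yL^\infty_x$ and $v_\lambda$ in $L^r_tL^a_yL^2_x$ by \eqref{Vstr}, we find
\begin{equation}\label{bil0}
\|u_\mu v_\lambda\|_{L^2}\lesssim\mu\,(\lambda/\mu)^{1/r}\|u_\mu\|_V\|v_\lambda\|_V .
\end{equation}
With $r=4$ this is \eqref{bil1} when the smallest frequency is $\lambda_1$ or $\lambda_2$. When it is $\lambda_3$, use \eqref{Vstr} and Bernstein's inequality in $x$:
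\[
\|(u_{\lambda_1}v_{\lambda_2})_{\lambda_3}\|_{L^2}
\lesssim\lambda_3^{1/2}\|u_{\lambda_1}v_{\lambda_2}\|_{L^2_{t,y}L^1_x}
\le\lambda_3^{1/2}\|u_{\lambda_1}\|_{L^4_{t,y}L^2_x}\|v_{\lambda_2}\|_{L^4_{t,y}L^2_x}.
\]

For \eqref{bil2} put $N=\lambda/\mu$. By \eqref{bil0} we may assume $N\ge8$. Let $u=u_\mu$ and $v=v_\lambda$, with $\|u\|_{l^pV}=\|v\|_V=1$.

Suppose first that $u$ lies in a single sector, and decompose $u$ and $v$ by Lemma \ref{steps}. Then
\[
\|u^{(n)}v^{(m)}\|_{L^2}\lesssim\mu\min\big(N^{-1},\ N^{1/4}2^{-(n+m)/2}\big)
\le\mu N^{-3/8}2^{-(n+m)/4}.
\]
The first bound in the minimum is Lemma \ref{transversal}, applied on each of the $O(4^{n+m})$ intervals of the common refinement. The second follows from \eqref{stepstr} with $a=r=4$ and $s=\infty,2$. The last step takes their geometric mean. Summation over $n$ and $m$ gives $\|uv\|_{L^2}\lesssim\mu N^{-3/8}$.

In general, put $c_Q=\|u_{\mu,Q}\|_V$ and $\theta=N^{-1/4}$. Since $\sum c_Q^p=1$,
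\[
\sum_{c_Q>\theta}c_Q\le\theta^{1-p}\le N^{1/4},
\qquad
\Big(\sum_{c_Q\le\theta}c_Q^2\Big)^{1/2}\le\theta^{1-p/2}=N^{-2\delta}.
\]
By the single sector case, the sectors with $c_Q>\theta$ contribute $O(\mu N^{-1/8})$ to $\|uv\|_{L^2}$. By \eqref{orth} and \eqref{bil0} with $r=1/\delta$, the others contribute $O(\mu N^{-\delta})$.
\end{proof}

\begin{remark}\label{product}
For $u\in W$, \eqref{Vstr} gives $\|u_\lambda\|_{L^4_{t,y}L^s_x}\lesssim\lambda^{\frac14-\frac1s}\|u\|_W$. Hence $\sum u_\lambda$ converges absolutely in $L^4_{t,y}(L^3_x+L^8_x)$. For $u,v\in W$ the product $uv$ is thus a function, and $uv=\sum u_\mu v_\lambda$ in $L^2_{t,y}(L^{3/2}_x+L^4_x)$. The dyadic projections are bounded on this space and sum strongly to the identity. This justifies the expansions below, and it shows that solutions of \eqref{duhamel} satisfy \eqref{kp} in the sense of distributions.
\end{remark}

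\section{Proof of the main theorem}\label{sec3}

\subsection{The trilinear estimate and $l^p$ summation}
We consider inputs at frequencies $\mu\le\lambda$ and an output at frequency $\nu$. Since $(u_\mu v_\lambda)_\nu$ vanishes otherwise, we may assume that
\begin{equation}\label{freq}
\mu\le\lambda,\qquad\nu\le2\lambda,\qquad\max(\mu,\nu)\ge\lambda/2 .
\end{equation}

\begin{proposition}\label{trilinear}
Assume \eqref{freq}. Let $u=u_\mu\in X_1$ and $v=v_\lambda\in W$. Let $z=z_\nu\in V$ have compact support in time and frequencies in finitely many sectors. Then
\[
\nu\,\Big|\int uvz\,dt\,dx\,dy\Big|\lesssim(\mu/\lambda)^\delta\,\|u\|_{X_1}\|v\|_{l^pV}\|z\|_{l^{p'}V}.
\]
\end{proposition}

\begin{proof}
By \eqref{bil0} and approximation we may assume that $v$ also has only finitely many sectors. We normalize $\|u\|_{X_1}=1$, so that
\[
\|u\|_V\le\|u\|_{l^pV}\le\mu^{-1/2},\qquad\|\cL u\|_{L^2}\le\mu .
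\]

\emph{Step 1: Whitney decomposition.}
Call two squares adjacent if their closures meet. For $R\ge2\lambda$ let $\cP_R$ be the set of pairs $(Q,Q')\in\D_R\times\D_R$ whose parents in $\D_{2R}$ are adjacent and which, if $R>2\lambda$, are not adjacent themselves. The sets $Q\times Q'$ obtained in this way partition $\R^2\times\R^2$, so
\begin{equation}\label{whitney}
\int uvz=\sum_{R\ge2\lambda}\ \sum_{(Q,Q')\in\cP_R}\int u\,v_Qz_{Q'} .
\end{equation}
Each square has at most $36$ partners, and $\operatorname{dist}(Q,Q')\ge R$ if $R>2\lambda$.

\emph{Step 2: one pair of squares.}
We claim that for $(Q,Q')\in\cP_R$,
\begin{equation}\label{pair}
\Big|\int u\,v_Qz_{Q'}\Big|\lesssim R^{-1}(\mu/\lambda)^\delta\,\|v_Q\|_V\|z_{Q'}\|_V .
\end{equation}
We may assume $\|v_Q\|_V=\|z_{Q'}\|_V=1$. Let $\zeta_1,\zeta_2,\zeta_3$ be frequencies of the three factors with sum zero. A direct computation gives the resonance identity
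\[
\omega(\zeta_1)+\omega(\zeta_2)+\omega(\zeta_3)
=\xi_1\xi_2\xi_3\Big(3+\frac{|\sigma_2-\sigma_3|^2}{\xi_1^2}\Big).
\]
Since $|\xi_1|\le2\lambda$, and either $R=2\lambda$ or $|\sigma_2-\sigma_3|\ge R$, the modulus of this expression is at least
\[
M:=\frac{\mu\nu R^2}{4\lambda}\sim\min(\mu,\nu)R^2 .
\]
Three modulations of size at most $M/4$ cannot add up to it. Hence $\int u^{<M}v_Q^{<M}z_{Q'}^{<M}=0$ by Plancherel's theorem. All integrals here converge absolutely, because the third factor and the product of the first two lie in $L^2(\R^4)$. It follows that
\begin{align*}
\Big|\int u\,v_Qz_{Q'}\Big|\le{}&\|u^{>M}\|_{L^2}\|(v_Qz_{Q'})_\mu\|_{L^2}
+\|v_Q^{>M}\|_{L^2}\|(u^{<M}z_{Q'})_\lambda\|_{L^2}\\
&+\|z_{Q'}^{>M}\|_{L^2}\|(u^{<M}v_Q^{<M})_\nu\|_{L^2}.
\end{align*}

If $\nu<\mu$, then $\mu\sim\lambda$ and $M\sim\nu R^2$. By the first bound of Lemma \ref{modulation} and \eqref{bil1}, each of the three terms is
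\[
\lesssim M^{-1/2}(\nu\lambda)^{1/2}\mu^{-1/2}\sim R^{-1}.
\]

If $\mu\le\nu$, then $\nu\sim\lambda$ and $M\sim\mu R^2$. By the second bound of Lemma \ref{modulation} and \eqref{bil1}, the first term is
\[
\lesssim M^{-1}\mu\,(\mu\lambda)^{1/2}\lesssim R^{-1}(\mu/\lambda)^{1/2}.
\]
By the first bound of Lemma \ref{modulation} and \eqref{bil2}, the other two are
\[
\lesssim M^{-1/2}\mu\,(\mu/\lambda)^\delta\mu^{-1/2}\sim R^{-1}(\mu/\lambda)^\delta .
\]
This proves \eqref{pair}.

\emph{Step 3: summation.}
The square $Q$ is a union of squares of $\D_\lambda$, and $Q'$ is a union of $(R/\nu)^2$ squares of $\D_\nu$. By \eqref{orth} and H\"older's inequality,
\[
\|v_Q\|_V\le\|v_Q\|_{l^pV},\qquad
\|z_{Q'}\|_V\le\|z_{Q'}\|_{l^2V}\le(R/\nu)^{\frac2p-1}\|z_{Q'}\|_{l^{p'}V}.
\]
Insert these bounds and \eqref{pair} into \eqref{whitney}, and apply H\"older's inequality to the sum over $\cP_R$. The result is
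\[
\nu\,\Big|\int uvz\Big|\lesssim(\mu/\lambda)^\delta\,\|v\|_{l^pV}\|z\|_{l^{p'}V}\sum_{R\ge2\lambda}(\nu/R)^{2-\frac2p}.
\]
The last sum is $O(1)$, since $p>1$ and $\nu\le2\lambda$.
\end{proof}

\subsection{The quadratic term}

\begin{proposition}
There is a constant $C$ such that
\begin{align}
\big\|\,\|(uv)_\nu\|_{L^2}\big\|_{l^q_\nu}&\le C\|u\|_W\|v\|_W,\label{L2}\\
\|B(u,v)\|_{X_1}&\le C\|u\|_{X_1}\|v\|_{X_1}.\label{B}
\end{align}
\end{proposition}

\begin{proof}
Assume \eqref{freq} and put $\kappa=(\mu\nu/\lambda^2)^\delta$. Since $\min(\mu,\nu)\le2\mu\nu/\lambda$, estimate \eqref{bil1} gives
\begin{equation}\label{L2dyadic}
\|(u_\mu v_\lambda)_\nu\|_{L^2}
\lesssim\frac{\min(\mu,\nu)^{1/2}}{(\mu\lambda)^{1/4}}\|u_\mu\|_W\|v_\lambda\|_W
\lesssim\kappa\|u_\mu\|_W\|v_\lambda\|_W .
\end{equation}
Let $G=B(u_\mu,v_\lambda)_\nu$. It is continuous in $L^2$, and $\cL G=-\partial_x(u_\mu v_\lambda)_\nu$. Thus \eqref{L2dyadic} also bounds $\nu^{-1}\|\cL G\|_{L^2}$.

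To bound $\|G\|_{l^pV}$, note that $G(0)=0$, so only the increments of $\tilde G$ matter. Choose finitely many $Q\in\D_\nu$ and, for each of them, a finite increasing sequence of times $t_j^Q$. By the duality of $l^pl^2L^2$ and $l^{p'}l^2L^2$ there are $f_{Q,j}$, with frequencies in the sector given by $Q$ and with $\|f_{Q,j}\|_{l^{p'}_Ql^2_jL^2}\le1$, such that
\begin{align*}
\big\|\tilde G_Q(t_j^Q)-\tilde G_Q(t_{j-1}^Q)\big\|_{l^p_Ql^2_jL^2}
&=\sum_{Q,j}\big\langle\tilde G(t_j^Q)-\tilde G(t_{j-1}^Q),f_{Q,j}\big\rangle\\
&=\int u_\mu v_\lambda\,\partial_x\bar z\,dt\,dx\,dy,
\end{align*}
where $z=\sum_{Q,j}\mathbf 1_{[t_{j-1}^Q,t_j^Q)}(t)\,S(t)f_{Q,j}$. Each $f_{Q,j}$ enters at most two nonzero terms of any sum in the definition of $\|z_Q\|_V$. Hence $\|z\|_{l^{p'}V}\lesssim1$ and $\|\partial_x\bar z\|_{l^{p'}V}\lesssim\nu$. Proposition \ref{trilinear} now yields
\[
\nu^{1/2}\|G\|_{l^pV}\lesssim(\mu/\lambda)^\delta(\nu/\lambda)^{1/2}\|u_\mu\|_{X_1}\|v_\lambda\|_W .
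\]
Altogether,
\begin{equation}\label{Bdyadic}
\|B(u_\mu,v_\lambda)_\nu\|_{X_1}\lesssim\kappa\|u_\mu\|_{X_1}\|v_\lambda\|_{X_1}.
\end{equation}

Finally, for nonnegative sequences $\alpha$ and $\beta$, summing first over $\mu$ and then using Young's inequality gives
\[
\Big\|\sum_{\lambda\ge\nu/2}\ \sum_{\mu\le\lambda}\Big(\frac{\mu\nu}{\lambda^2}\Big)^\delta\alpha_\mu\beta_\lambda\Big\|_{l^q_\nu}
\lesssim\|\alpha\|_{l^\infty}\|\beta\|_{l^q}.
\]
By the symmetry of $u$ and $v$, \eqref{L2dyadic} and \eqref{Bdyadic} therefore sum to \eqref{L2} and \eqref{B}.
\end{proof}

\subsection{The proof of well-posedness}
We prove Theorem \ref{main} with $\varepsilon=1/(8C)$. By \eqref{embed} it suffices to treat $b=1$. We write $\|u_0\|$ for the norm in $l^ql^pL^2$. Since $\cL S(t)u_0=0$, we have $\|S(t)u_0\|_{X_1}=\|u_0\|$.

\emph{Existence and analyticity.}
Define continuous $n$-homogeneous polynomials of $u_0$ by
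\[
w^{[1]}=S(t)u_0,\qquad w^{[n]}=\sum_{j=1}^{n-1}B(w^{[j]},w^{[n-j]}).
\]
By \eqref{B} and induction, $\|w^{[n]}\|_{X_1}\le k_nC^{n-1}\|u_0\|^n$, where $k_1=1$ and $k_n=\sum_{j=1}^{n-1}k_jk_{n-j}$. These are the Catalan numbers, so $k_n\le4^{n-1}$. The power series $w=\sum_nw^{[n]}$ thus converges in $X_1$ for $\|u_0\|<2\varepsilon$. Its sum is analytic in $u_0$, solves \eqref{duhamel}, and is real if $u_0$ is real. For $\|u_0\|\le\varepsilon$ it satisfies
\[
\|w-S(t)u_0\|_{X_1}\le8C\|u_0\|^2 .
\]

\emph{Uniqueness.}
Let $w\in W$ be any solution with $\|u_0\|\le\varepsilon$. Since $\cL w_\nu=-\partial_x(w^2)_\nu$, estimate \eqref{L2} shows that $w\in X_1$. For $T\ge0$ let $w^T$ equal $w$ on $[-T,T]$ and continue as a free wave on either side. The operation $w\mapsto w^T$ does not increase the $X_1$ norm, and $w^T=S(t)u_0+B(w^T,w^T)^T$. Hence $\rho(T)=\|w^T\|_{X_1}$ satisfies
\[
\rho(0)\le\varepsilon,\qquad\rho(T)\le\varepsilon+C\rho(T)^2 .
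\]
The function $\rho$ is continuous. Indeed, for $T<T'$ the difference $w^{T'}-w^T$ vanishes at $t=0$, and $\cL(w^{T'}-w^T)=\mathbf 1_{T<|t|<T'}\cL w$. On a sector its $V$ norm is therefore $\lesssim|T'-T|^{1/2}\|\cL w_{\lambda,Q}\|_{L^2}$. It is also at most $2\|w_{\lambda,Q}\|_V$, so dominated convergence applies to both parts of the $X_1$ norm.

The inequality for $\rho$ excludes the value $2\varepsilon$. Hence $\rho<2\varepsilon$ for all $T$, and $\|w\|_{X_1}\le2\varepsilon$ by monotone convergence. If $w$ and $w'$ are two solutions with the same data, then
\[
\|w-w'\|_{X_1}=\|B(w+w',w-w')\|_{X_1}\le4C\varepsilon\|w-w'\|_{X_1}=\tfrac12\|w-w'\|_{X_1},
\]
and so $w=w'$. \qed

\end{document}
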